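\documentclass{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage{mathpazo}
\usepackage{mathrsfs}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gD}{\mathscr{D}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local finiteness in arbitrary axiomatic rank]{Local finiteness and Green's relations in semigroup varieties of arbitrary axiomatic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Background and overview}
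\label{sec:intro}

A semigroup is \emph{locally finite} if its finite subsets generate finite subsemigroups, and \emph{periodic} if this holds for one-element subsets. The same terms are applied to varieties consisting of such semigroups. Two kinds of semigroups are known to prevent a periodic variety from being locally finite. The first are the \emph{Novikov--Adian groups}, that is, infinite finitely generated groups of finite exponent. The second are infinite finitely generated \emph{nilsemigroups}, that is, semigroups with zero in which every element has a power equal to zero.

Sapir \cite[Theorem~P]{Sap87} showed that there is no further obstruction when the variety has \emph{finite axiomatic rank}, meaning that it can be defined by identities in a bounded number of letters.

\begin{Proposition}[Sapir]
\label{prop:sapir}
Let $\V$ be a periodic semigroup variety of finite axiomatic rank. If the groups and the nilsemigroups of\/ $\V$ are locally finite, then $\V$ is locally finite.\qed
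\end{Proposition}

This criterion remains a working tool; see \cite[Proposition~2.21]{HLV26} for a recent use. In particular, it underlies the work of Volkov, Silva and Soares \cite{VSS} on a weaker finiteness condition. For a Green relation $\K\in\{\gH,\gR,\gL,\gD,\gJ\}$, they call a semigroup \emph{$\K$-finite} if the number of its $\K$-classes is finite, and a variety \emph{locally $\K$-finite} if its finitely generated members are $\K$-finite. Their main results \cite[Theorems~4.2, 4.3 and~5.2]{VSS} describe, for every $\K$, the locally $\K$-finite varieties of finite axiomatic rank. In \cite[Subsection~6.1]{VSS} they raise the question of removing the restriction on the rank. They note that it could be removed if Proposition~\ref{prop:sapir} held for all periodic varieties, and they record the latter as an open problem.

We settle both questions, and the answers are opposite.

The restriction on the rank can be removed from the description. Theorem~\ref{thm:main} characterizes the locally $\K$-finite varieties among \textbf{all} semigroup varieties, for each of the five relations. For $\gD$ and $\gJ$ it sharpens the earlier result even in finite rank: one of the alternatives in \cite[Theorem~5.2]{VSS}, concerning semigroups with central idempotents, is never needed.

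On the other hand, the restriction cannot be removed from Sapir's criterion. Theorem~\ref{thm:counter} provides an infinite finitely generated monoid $M$ satisfying $x^2=x^3$ such that every nilsemigroup in the variety $\var M$ generated by $M$ is locally finite. All groups in $\var M$ are trivial, so there is a third obstruction to local finiteness. Theorem~\ref{thm:criterion} identifies it as an infinite descending chain of regular $\gJ$-classes.

The construction of $M$ and the analysis of its identities make up most of the paper. They use nothing beyond the Green--Rees description of free bands \cite{GrRe52}. Theorem~\ref{thm:main} builds on those results of \cite{VSS} that were proved without any assumption on the rank. In its proof, Sapir's criterion is replaced by a finiteness theorem of the kind studied by de Luca and Varricchio \cite[Chapter~3]{dLV99}.

The results we quote are stated in Section~\ref{sec:prelim}. The monoid $M$ is defined in Section~\ref{sec:construction}. Section~\ref{sec:lf} deals with local finiteness and Section~\ref{sec:green} with local $\K$-finiteness. Section~\ref{sec:final} contains some remarks and questions.

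\section{Preliminaries}
\label{sec:prelim}

For Green's relations, principal factors and Rees matrix semigroups we refer to \cite{ClPr61,How95}. All varieties are varieties of semigroups. Statements of \cite{VSS} are numbered as in the arXiv version.

\subsection{Known facts about locally $\K$-finite varieties}

None of the results in this subsection involves the axiomatic rank. We use their left-right duals without comment.

\begin{Lemma}[{\cite[Lemmas~2.1, 2.4, 2.5 and Corollary~2.1]{VSS}}]
\label{lm:basic}
Local $\gH$-finiteness is the conjunction of local $\gR$-finiteness and local $\gL$-finiteness. Each of these implies local $\gJ$-finiteness, which is equivalent to local $\gD$-finiteness. A locally $\gJ$-finite variety is periodic, and its nilsemigroups are locally finite.\qed
\end{Lemma}

\begin{Lemma}[{\cite{Jur78}}]
\label{lm:jura}
In a finitely generated semigroup, any subsemigroup with finite complement is finitely generated.\qed
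\end{Lemma}

\begin{Lemma}[{\cite[Lemma~2.7]{VSS}}]
\label{lm:nag}
In every variety containing a Novikov--Adian group one can find a group $G$, an infinite finitely generated periodic subgroup $H$ of $G$ and an element $y\in G$ with $H\cap y^{-1}Hy=\{1\}$.\qed
\end{Lemma}

We keep the notation of \cite{VSS} for the following semigroups. Each of $N_2^1$, $N_2^\ell$, $N_2^r$ has elements $e,a,0$ with $e^2=e$. The other nonzero products are $ea=ae=a$ in $N_2^1$, only $ea=a$ in $N_2^\ell$, and only $ae=a$ in $N_2^r$.

For a group $G$, the semigroup $L(G)$ consists of the subgroup $G$ and of left zeros $\overline g$, one for each $g\in G$, with $g\overline h:=\overline{gh}$. The semigroup $R(G)$ is defined dually. If $G$ is a Novikov--Adian group, then $L(G)$ is finitely generated. It is not $\gR$-finite, since each $\overline g$ forms an $\gR$-class.

The union of the subgroups of a semigroup $S$ is denoted by $\Gr S$, and $S$ is \emph{completely regular} if $S=\Gr S$.

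\begin{Lemma}[{\cite[Lemma~2.8]{VSS}}]
\label{lm:gr}
If a periodic variety contains neither $N_2^1$ nor $N_2^\ell$, then $\Gr S$ is a right ideal in each of its members $S$.\qed
\end{Lemma}

\begin{Proposition}[{\cite[Propositions~4.2, 5.2 and~5.3]{VSS}}]
\label{prop:known}
Suppose that a variety $\V$ contains a Novikov--Adian group.

\emph{(i)} If $\V$ is locally $\gR$-finite, then $N_2^\ell\notin\V$.

\emph{(ii)} If $\V$ is locally $\gJ$-finite and $N_2^r\in\V$, then $N_2^\ell\notin\V$, and $L(G)\notin\V$ for every Novikov--Adian group $G$.\qed
\end{Proposition}

\begin{Proposition}[{\cite[Lemma~2.11 and Theorem~4.1]{VSS}}]
\label{prop:cr}
Let $\V$ be a periodic variety such that $L(G)\notin\V$ for every Novikov--Adian group $G$. Then all finitely generated completely regular semigroups in $\V$ are $\gR$-finite.\qed
\end{Proposition}

\subsection{Free bands}

We write $A^*$ for the free monoid over a finite alphabet $A$, $\eps$ for the empty word, and $|w|$ for the length of a word $w$. The \emph{content} of $w$ is the set of letters occurring in it. Let $\approx$ be the least congruence on $A^*$ such that $w\approx ww$ for all $w$. Words related by $\approx$ have the same content, so $\eps$ is alone in its class. Every homomorphism between free monoids preserves $\approx$.

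The next result is due to Green and Rees \cite{GrRe52}; see also \cite[Section~2.4]{Lot83}.

\begin{Proposition}
\label{prop:greenrees}
\emph{(i)} If $y,w,z$ have the same content, then $ywz\approx yz$.

\emph{(ii)} The number $c_n$ of $\approx$-classes with a given $n$-element content satisfies $c_0=1$ and $c_n=n^2c_{n-1}^2$.\qed
\end{Proposition}

Let $f(n)$ be the order of $A^*/{\approx}$ for $|A|=n$. Logarithms are taken to base~2.

\begin{Corollary}
\label{cor:bands}
\emph{(i)} If $w\in A^*$ has a prefix $y$ and a suffix $z$, both of content $A$, then $w\approx yz$.

\emph{(ii)} For $n\ge4$ we have $c_n\ge 2^{2^n}$ and $f(n)\le 2^{2^{n+2}}$.
\end{Corollary}

\begin{proof}
(i) Doubling the prefix and then the suffix gives $w\approx ywz\approx yz$.

(ii) The first bound follows from $c_4=331776>2^{16}$ and $c_n\ge c_{n-1}^2$. The recurrence also gives
\[
2^{-n}\log c_n=\sum_{j=1}^n2^{1-j}\log j\le\sum_{j\ge1}2^{1-j}(j-1)=2.
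\]
Hence $f(n)\le 2^nc_n\le 2^{n+2^{n+1}}\le 2^{2^{n+2}}$.
\end{proof}

\section{A construction}
\label{sec:construction}

We shall repeatedly compress a word by replacing certain long factors with letters of a new alphabet, and compare the results in free bands. Recoding factors delimited by markers is a familiar device: it occurs in the iterated matrix semigroups of Rhodes and Allen \cite{RhAl73} and in the derived sequences of Durand \cite{Dur98}. What matters here is that free bands are finite but very large. This allows the recoded factors to be extremely long compared with the amount of information kept at the earlier stages.

\subsection{Blocks and derivatives}

Define increasing sequences of integers by
\[
a_0:=16,\qquad a_{k+1}:=2^{2^{a_k-3}},\qquad D_k:=2^{a_k/2}\qquad(k\ge0).
\]
For each $k$, take an alphabet $A_k$ with $a_k$ letters. Two of them, written $\langle$ and $\rangle$, are called \emph{brackets}; the other $a_k-2$ letters form the set $B_k$.

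By Corollary~\ref{cor:bands}(ii), there are at least $2^{2^{a_k-2}}=a_{k+1}^2$ classes of $\approx$ with content $B_k$. The number of words over $B_k$ of length less than $D_k$ is at most
\[
a_k^{D_k}\le 2^{a_kD_k}\le a_{k+1},
\]
because $a\le 2^{a/2-3}$ for $a\ge16$. As $a_{k+1}^2-a_{k+1}\ge a_{k+1}$, we can fix pairwise distinct $\approx$-classes $W_c\subseteq B_k^*$, indexed by the letters $c\in A_{k+1}$, such that every word in every $W_c$ has content $B_k$ and length at least $D_k$.

A \emph{block} over $A_k$ is a word $\langle w\rangle$ with $w\in W_c$ for some $c\in A_{k+1}$. The letter $c$ is the \emph{label} of the block. A block begins with $\langle$, ends with $\rangle$ and has no other brackets. Therefore distinct occurrences of blocks in a word have no position in common.

The \emph{derivative} $\partial u\in A_{k+1}^*$ of a word $u\in A_k^*$ is the sequence of labels of all occurrences of blocks in $u$, read from left to right. Letters outside the blocks are ignored. Concatenating blocks shows that $\partial\colon A_k^*\to A_{k+1}^*$ is onto. By the choice of the classes $W_c$,
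\begin{equation}
\label{eq:long}
\text{if $u\in A_k^*$ and $\partial u\ne\eps$, then $u$ has content $A_k$ and $|u|>D_k$.}
\end{equation}

\begin{Lemma}
\label{lm:junction}
Let $y,z\in A_k^*$ and $t\in A_k\cup\{\eps\}$. Then
\[
\partial(ytz)=\partial y\cdot t'\cdot\partial z
\]
for some $t'\in A_{k+1}\cup\{\eps\}$ that depends only on $t$ and on the $\approx$-classes of $y$ and $z$.
\end{Lemma}

\begin{proof}
Call an occurrence of a block in $ytz$ \emph{crossing} if it lies neither within $y$ nor within $z$. A crossing occurrence covers the displayed letter $t$ if $t\ne\eps$, and it covers the last letter of $y$ if $t=\eps$. So there is at most one. The formula holds with $t'$ equal to its label, or to $\eps$ if there is none.

Let $\tail(y)$ be the suffix of $y$ starting at its last bracket, and let $\head(z)$ be the prefix of $z$ ending at its first bracket. If there is no bracket, the tail or the head is $\eps$. The crossing occurrences are exactly the occurrences of blocks in the factor $\tail(y)\,t\,\head(z)$. Hence $t'$ is the derivative of this factor.

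We claim that if $y\approx y_1$, then their tails are either both empty or have the form $\kappa w$ and $\kappa w_1$, with the same bracket $\kappa$ and with $w\approx w_1$. It suffices to consider $y=psq$ and $y_1=pssq$. If $sq$ contains a bracket, the tails coincide. Otherwise they are both empty or are equal to $\kappa p'sq$ and $\kappa p'ssq$, where $\kappa p'=\tail(p)$. This proves the claim, and the dual claim holds for heads.

Finally, the derivative of a word is determined by its sequence of brackets and the $\approx$-classes of the factors between consecutive brackets. Thus $t'$ is unchanged when $y$ and $z$ are replaced by $\approx$-equivalent words.
\end{proof}

\subsection{The monoid $M$}

For $u\in A_0^*$, put $u^{(0)}:=u$ and $u^{(k+1)}:=\partial u^{(k)}$. Derivation shortens every nonempty word, so there is a least $k$ with $u^{(k)}=\eps$. We call it the \emph{height} of $u$. Define equivalences on $A_0^*$ by
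\begin{align*}
u\sim_kv&\iff u^{(i)}\approx v^{(i)}\ \text{ for all $i$ with }0\le i<k,\\
u\sim v&\iff u^{(i)}\approx v^{(i)}\ \text{ for all }i\ge0.
\end{align*}
In particular, $\sim_0$ is the universal relation.

\begin{Lemma}
\label{lm:product}
For all $k\ge0$ and $u,v\in A_0^*$ we have
\begin{equation}
\label{eq:product}
(uv)^{(k)}=u^{(k)}\,t_k(u,v)\,v^{(k)},
\end{equation}
where $t_k(u,v)\in A_k\cup\{\eps\}$ depends only on the $\sim_k$-classes of $u$ and $v$. The relations $\sim_k$ and $\sim$ are congruences.
\end{Lemma}

\begin{proof}
We have $t_0(u,v)=\eps$. Applying Lemma~\ref{lm:junction} to \eqref{eq:product} gives the formula for $k+1$, with $t_{k+1}(u,v)$ determined by $t_k(u,v)$ and the $\approx$-classes of $u^{(k)}$ and $v^{(k)}$. The first claim follows by induction.

If $u\sim_ku_1$ and $v\sim_kv_1$, then $t_i(u,v)=t_i(u_1,v_1)$ for each $i<k$. So $(uv)^{(i)}\approx(u_1v_1)^{(i)}$ by \eqref{eq:product}. Thus each $\sim_k$ is a congruence, and so is their intersection $\sim$.
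\end{proof}

By \eqref{eq:product}, if $y$ is a prefix, a suffix or a factor of $u$, then $y^{(k)}$ is respectively a prefix, a suffix or a factor of $u^{(k)}$. We now set
\[
M:=A_0^*/{\sim},\qquad M_k:=A_0^*/{\sim_k}.
\]
Corollary~\ref{cor:bands}(ii) gives $f(a_i)\le a_{i+1}^{32}$. Since $a_{i+1}\ge a_i^2$, induction gives $a_1\cdots a_k\le a_k^2$. Therefore
\begin{equation}
\label{eq:size}
|M_k|\le\prod_{i<k}f(a_i)\le a_k^{64}.
\end{equation}

\begin{Proposition}
\label{prop:M}
The monoid $M$ is finitely generated, has infinitely many $\gJ$-classes, and satisfies the identity $x^2=x^3$.
\end{Proposition}

\begin{proof}
Finite generation is clear. The height is constant on $\sim$-classes, and the height of a word is at least that of any of its factors. Hence the height is constant on the $\gJ$-classes of $M$. It takes arbitrarily large values because all the maps $\partial$ are onto. So $M$ has infinitely many $\gJ$-classes.

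Fix $w\in A_0^*$ and write $v_k:=w^{(k)}$ and $t_k:=t_k(w,w)$, so that $(w^2)^{(k)}=v_kt_kv_k$. We show by induction that
\begin{equation}
\label{eq:cube}
(w^3)^{(k)}=v_kt_kv_kt_kv_k.
\end{equation}
This is clear for $k=0$. Assume it for $k$, and suppose that some occurrence of a block in \eqref{eq:cube} lies neither in the prefix $v_kt_kv_k$ nor in the suffix $v_kt_kv_k$. It then extends beyond the middle copy of $v_k$ on both sides, so its length is at least $|v_k|+2>|v_kt_k|$. But the word \eqref{eq:cube} has period $|v_kt_k|$. The block would therefore contain its opening bracket twice, which is impossible.

Thus every occurrence of a block lies in that prefix or in that suffix, and it lies in both exactly when it lies in the middle copy of $v_k$. The prefix and the suffix each have derivative $v_{k+1}t_{k+1}v_{k+1}$. This yields \eqref{eq:cube} for $k+1$.

Since $v_kt_kv_k\approx(v_kt_k)^2v_k$ for all $k$, we obtain $w^2\sim w^3$.
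\end{proof}

Two more properties will be needed. The first says that the ends of a word, if they are high enough, determine its image in $M_d$.

\begin{Lemma}
\label{lm:ends}
If $u\in A_0^*$ has a prefix $y$ and a suffix $z$ with $y^{(d)}\ne\eps$ and $z^{(d)}\ne\eps$, then $u\sim_dyz$.
\end{Lemma}

\begin{proof}
Let $i<d$. By \eqref{eq:long}, the words $y^{(i)}$ and $z^{(i)}$ have content $A_i$. Both $u^{(i)}$ and $(yz)^{(i)}$ begin with $y^{(i)}$ and end with $z^{(i)}$. By Corollary~\ref{cor:bands}(i), both are $\approx$-equivalent to $y^{(i)}z^{(i)}$.
\end{proof}

The second turns an equality in the finite monoid $M_k$ into an equality in $M$.

\begin{Lemma}
\label{lm:pump}
Let $u,p\in A_0^*$ satisfy $u\sim_kup$. Suppose that $p$ is a product of $m\ge1$ words of height at most $k$, where $2m\le D_k$. Then $up\sim up^2$.
\end{Lemma}

\begin{proof}
We have $up\sim_kup^2$, so only the derivatives of order at least $k$ need to be compared. Put $q:=t_k(u,p)\,p^{(k)}$. Repeated use of \eqref{eq:product} gives $|p^{(k)}|\le m-1$, whence $|q|\le m$. From $u\sim_kup$ we get $t_k(up,p)=t_k(u,p)$, and so
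\[
(up)^{(k)}=u^{(k)}q,\qquad (up^2)^{(k)}=u^{(k)}q^2.
\]
These two words are $\approx$-equivalent. Moreover, $|q^2|\le D_k$, so $\partial q=\partial(q^2)=\eps$ by \eqref{eq:long}. As $q\approx q^2$, Lemma~\ref{lm:junction} with $t=\eps$ shows that $\partial(u^{(k)}q)=\partial(u^{(k)}q^2)$. Hence $(up)^{(i)}=(up^2)^{(i)}$ for all $i>k$.
\end{proof}

\section{Locally finite varieties of arbitrary axiomatic rank}
\label{sec:lf}

\subsection{Failure of Sapir's criterion}

To control all nilsemigroups of $\var M$, and not only those dividing $M$, we need identities of $M$. In the next proposition a single factor $p$ has to work for all substitutions at once. Substitutions of small height will be few enough to be handled by counting. For a substitution of large height, only one level of derivation will need attention, and one free band will serve for all such substitutions.

\begin{Proposition}
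\label{prop:identities}
Let $X$ be a finite nonempty alphabet and let $g\ge1$. There is a number $N$ with the following property. If $w\in X^*$ has length $N$ and every factor of $w$ of length $g$ has content $X$, then $w$ has a prefix $up$, with $u$ and $p$ nonempty, such that $M$ satisfies the identity $up=up^2$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the choice of $N$.} Let $n:=|X|$, and for $k\ge1$ put
\[
Q_k:=n^g\cdot f(n^{g+1})\cdot|M_k|^{|M_{k-1}|^n}.
\]
By \eqref{eq:size} and the inequality $a_{k-1}\le\log a_k$,
\[
\log Q_k\le\log\bigl(n^gf(n^{g+1})\bigr)+64(\log a_k)^{64n+1}.
\]
On the other hand, $\log D_k=a_k/2$ and $a_k\to\infty$. So we can fix $k\ge1$ with $2Q_k\le D_k$. Set $Q:=Q_k$ and $N:=g+Q$.

By a \emph{substitution} we mean a monoid homomorphism $\theta\colon X^*\to A_0^*$. Its \emph{height} is the largest height of the words $\theta(x)$, $x\in X$. For words of height at most $k-1$, the relation $\sim_{k-1}$ implies $\sim$, because all further derivatives are empty. Consequently, the substitutions of height at most $k-1$ induce at most $|M_{k-1}|^n$ different homomorphisms $X^*\to M_k$. Let $\Phi$ be the set of these homomorphisms.

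\smallskip

\emph{Step 2: the choice of $u$ and $p$.} Let $w=x_1\cdots x_N$, with $x_i\in X$, be as in the statement. For $g\le i\le N$, let $w_i:=x_1\cdots x_i$ and let $s_i$ be the suffix of $w_i$ of length $g$. Regard the set $Y$ of all words of length $g+1$ over $X$ as a new alphabet. For $g<i\le N$, let $y_i\in Y$ be the letter $s_{i-1}x_i$.

To each $i\in\{g,\dots,N\}$ we attach three items:
\begin{itemize}
\item[(a)] the word $s_i$;
\item[(b)] the $\approx$-class of the word $y_{g+1}\cdots y_i\in Y^*$, which is empty for $i=g$;
\item[(c)] the family $(\varphi(w_i))_{\varphi\in\Phi}$ of elements of $M_k$.
\end{itemize}
There are $Q+1$ indices and at most $Q$ possible triples. Hence two indices $i<j$ receive the same triple. Put $u:=w_i$ and $p:=x_{i+1}\cdots x_j$. Then $up=w_j$ and $2|p|\le2Q\le D_k$. It remains to prove that
\begin{equation}
\label{eq:goal}
\theta(up)\sim\theta(up^2)
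\end{equation}
for every substitution $\theta$.

\smallskip

\emph{Step 3: substitutions of height at most $k-1$.} By (c), $\theta(u)\sim_k\theta(up)$. The word $\theta(p)$ is a product of $|p|$ words of height at most $k$. So Lemma~\ref{lm:pump} gives \eqref{eq:goal}.

\smallskip

\emph{Step 4: substitutions of height at least $k$.} Write the height of $\theta$ as $d+1$. Then $\theta(x)^{(d)}\ne\eps$ for some $x\in X$. This letter occurs in every $s_m$, including $s_g=w_g$. Hence $\theta(s_m)^{(d)}\ne\eps$ for all $m$, and Lemma~\ref{lm:ends} gives
\begin{equation}
\label{eq:sync}
\theta(w_m)\sim_d\theta(w_gs_m)\qquad(g\le m\le N).
\end{equation}
Since $s_i=s_j$ by (a), it follows that $\theta(w_i)\sim_d\theta(w_j)$.

Next we compare the derivatives of order $d$. Each letter of $Y$ has the form $sx$ with $|s|=g$ and $x\in X$. Define a homomorphism $\psi\colon Y^*\to A_d^*$ on these letters by
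\[
\psi(sx):=t_d\bigl(\theta(w_gs),\theta(x)\bigr)\,\theta(x)^{(d)}.
\]
For $g<m\le N$, Lemma~\ref{lm:product} and \eqref{eq:sync} yield
\[
\theta(w_m)^{(d)}=\theta(w_{m-1})^{(d)}\,t_d\bigl(\theta(w_{m-1}),\theta(x_m)\bigr)\,\theta(x_m)^{(d)}=\theta(w_{m-1})^{(d)}\,\psi(y_m).
\]
Therefore
\[
\theta(w_m)^{(d)}=\theta(w_g)^{(d)}\,\psi(y_{g+1}\cdots y_m)\qquad(g\le m\le N).
\]
As $\psi$ preserves $\approx$, item (b) implies $\theta(w_i)^{(d)}\approx\theta(w_j)^{(d)}$.

We have shown that $\theta(u)\sim_{d+1}\theta(up)$. The word $\theta(p)$ is a product of $|p|$ words of height at most $d+1$, and $2|p|\le D_k\le D_{d+1}$. Lemma~\ref{lm:pump}, applied with $d+1$ in place of $k$, gives \eqref{eq:goal}.
\end{proof}

\begin{Theorem}
\label{thm:counter}
The variety $\var M$ satisfies $x^2=x^3$. All its groups are trivial and all its nilsemigroups are locally finite. Nevertheless it is not locally finite, and not even locally $\gJ$-finite. Thus Proposition~\ref{prop:sapir} is false without the assumption on the axiomatic rank.
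\end{Theorem}

\begin{proof}
Everything except the claim about nilsemigroups follows from Proposition~\ref{prop:M}. We prove by induction on $n$ that every $n$-generated nilsemigroup $T\in\var M$ is nilpotent, and hence finite. The case $n=1$ is clear.

Let $n>1$, and evaluate nonempty words over an $n$-letter alphabet $X$ at the generators of $T$. Any $n-1$ of the generators generate a nilsemigroup with the same zero as $T$. By the induction hypothesis, there is $g$ such that every word of length $g$ whose content is not $X$ has value $0$. Take $N$ from Proposition~\ref{prop:identities}, and let $w\in X^*$ have length $N$.

If some factor of $w$ of length $g$ omits a letter, then $w$ has value $0$. Otherwise $w$ has a prefix $up$ such that $M$, and therefore $T$, satisfies $up=up^2$. Then $T$ satisfies $up=up^m$ for all $m\ge1$. Some power of the value of $p$ is $0$, so $up$ and $w$ have value $0$. Thus $T^N=\{0\}$.
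\end{proof}

\subsection{A criterion valid in every rank}

Part (i) of the next proposition belongs to the theory of finiteness under chain conditions, for which see \cite[Chapter~3]{dLV99}, and we claim no novelty for it. We give a proof by the standard passage to a just infinite quotient, since this also yields part (ii).

\begin{Proposition}
\label{prop:chain}
Let $S$ be an infinite finitely generated periodic semigroup whose subgroups are locally finite.

\emph{(i)} $S$ has an infinite strictly descending chain of principal ideals.

\emph{(ii)} If the nilsemigroups in $\var S$ are locally finite, then the chain can be chosen so that each of its members is generated by an idempotent.
\end{Proposition}

\begin{proof}
In this proof the empty set counts as an ideal, and $K/\varnothing$ means $K$. Consider the ideals of $S$ with infinite complement. The union of a chain of such ideals again has infinite complement: otherwise it would be finitely generated by Lemma~\ref{lm:jura}, and hence equal to a member of the chain. By Zorn's lemma there is a maximal ideal $I$ among those with infinite complement.

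For $s\notin I$, put $K_s:=S^1sS^1\cup I$. This ideal has finite complement by the maximality of $I$. So $K_s/I$ is infinite, and it is finitely generated by Lemma~\ref{lm:jura}.

(i) It suffices to find, for each $s\notin I$, an element $s'\notin I$ with $S^1s'S^1\subsetneq S^1sS^1$. If there is none, then $K_s\setminus I$ is the $\gJ$-class of $s$, and $K_s/I$ is isomorphic to the principal factor of $s$. It is therefore null, simple or $0$-simple. A finitely generated null semigroup is finite, so the first case is impossible.

In the other two cases, periodicity makes $K_s/I$ completely simple or completely $0$-simple \cite[Corollary~2.56]{ClPr61}. It is then a Rees matrix semigroup over a group isomorphic to a subgroup of $S$. Take a finite generating set of it. Every index occurs in some generator, so both index sets are finite. The group is generated by the middle coordinates of the generators and the nonzero entries of the sandwich matrix, so it is finitely generated and hence finite. Thus $K_s/I$ is finite, a contradiction.

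(ii) For each $s\notin I$, the set $K_s\setminus I$ contains an idempotent. Otherwise, by periodicity, $K_s/I$ would be an infinite finitely generated nilsemigroup in $\var S$. So each element $s'$ found in (i) can be replaced by an idempotent of $S^1s'S^1\setminus I$.
\end{proof}

\begin{Theorem}
\label{thm:criterion}
A periodic semigroup variety $\V$ is locally finite if and only if its groups are locally finite, its nilsemigroups are locally finite, and none of its finitely generated members has an infinite descending chain of regular $\gJ$-classes. The third condition does not follow from the first two.
\end{Theorem}

\begin{proof}
Necessity is clear, and sufficiency follows from Proposition~\ref{prop:chain}(ii). The last claim then follows from Theorem~\ref{thm:counter}.
\end{proof}

\section{Locally $\K$-finite varieties of arbitrary axiomatic rank}
\label{sec:green}

\subsection{Two reductions}

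The first reduction is \cite[Corollary~2.2]{VSS} with the assumption on the rank removed.

\begin{Proposition}
\label{prop:hasnag}
A locally $\gJ$-finite variety that contains no Novikov--Adian group is locally finite.
\end{Proposition}

\begin{proof}
The variety is periodic by Lemma~\ref{lm:basic}, so it satisfies an identity $x^m=x^{m+r}$ with $m,r\ge1$. Its groups thus have finite exponent, and they are locally finite by assumption. By Proposition~\ref{prop:chain}(i), an infinite finitely generated member would have infinitely many $\gJ$-classes.
\end{proof}

The second reduction strengthens both \cite[Proposition~4.1]{VSS}, which treats $\gH$, $\gR$ and $\gL$, and \cite[Proposition~5.1]{VSS}, which for $\gJ$ excludes $N_2^1$ only in the presence of $N_2^\ell$. We adapt the direct product argument used there, taking two copies of each factor.

\begin{Proposition}
\label{prop:n21}
If a locally $\gJ$-finite variety $\V$ contains a Novikov--Adian group, then $N_2^1\notin\V$.
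\end{Proposition}

\begin{proof}
Suppose that $N_2^1\in\V$, and take $G$, $H$ and $y$ from Lemma~\ref{lm:nag}. Let $T$ be the subsemigroup of $N_2^1\times N_2^1\times G\times G$ generated by
\[
\alpha:=(a,e,y,1),\qquad \beta:=(e,a,1,y),\qquad \widehat h:=(e,e,h,h)\quad(h\in H).
\]
Then $T$ is a finitely generated member of $\V$, with identity element $\widehat 1$. For $h\in H$, put
\[
s_h:=\alpha\widehat h\beta=(a,a,yh,hy).
\]

Suppose that $s_h=p\,s_k\,q$ with $h,k\in H$ and $p,q\in T$. Write $p$ and $q$ as products of generators. Neither $\alpha$ nor $\beta$ can occur, since the first or the second coordinate of $ps_kq$ would then be $0$. So $p=\widehat{h_1}$ and $q=\widehat{h_2}$ for some $h_1,h_2\in H$, and
\[
yh=h_1ykh_2,\qquad hy=h_1kyh_2.
\]
The first equality gives $y^{-1}h_1y=hh_2^{-1}k^{-1}\in H$, whence $h_1=1$. The second then gives $y^{-1}k^{-1}hy=h_2\in H$, whence $h=k$. Thus the infinitely many elements $s_h$ lie in different $\gJ$-classes of $T$, a contradiction.
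\end{proof}

\subsection{Three structural conditions}

As in \cite{VSS}, a semigroup $S$ is a \emph{locally finite extension} of an ideal $K$ if $S/K$ is locally finite. Consider the following conditions on a variety $\V$.
\begin{itemize}
\item[(O)] Each $S\in\V$ is a locally finite extension of a periodic completely regular ideal.
\item[(R)] Each $S\in\V$ has a periodic completely regular right ideal $P$ such that $S$ is a locally finite extension of $SP$; and $L(G)\notin\V$ for every Novikov--Adian group $G$.
\item[(L)] Each $S\in\V$ has a periodic completely regular left ideal $P$ such that $S$ is a locally finite extension of $PS$; and $R(G)\notin\V$ for every Novikov--Adian group $G$.
\end{itemize}
The next two lemmas are extracted from the proofs of \cite[Propositions~4.3, 4.4 and~5.4]{VSS}. We include the arguments to show that they need neither finite rank nor the presence of a Novikov--Adian group.

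\begin{Lemma}
\label{lm:necessary}
Let $\V$ be a variety whose nilsemigroups are locally finite and which contains neither $N_2^1$ nor $N_2^\ell$.

\emph{(i)} If $N_2^r\notin\V$, then $\V$ satisfies \emph{(O)}.

\emph{(ii)} If $L(G)\notin\V$ for every Novikov--Adian group $G$, then $\V$ satisfies \emph{(R)}.
\end{Lemma}

\begin{proof}
A nonperiodic variety contains all commutative semigroups, including $N_2^1$. So $\V$ is periodic. Let $S\in\V$. By Lemma~\ref{lm:gr}, $P:=\Gr S$ is a right ideal, and it is periodic and completely regular. The ideal $SP$ contains all idempotents of $S$, so $S/SP$ is a nilsemigroup in $\V$ and is locally finite. This proves (ii). In case (i), $P$ is also a left ideal, so $SP=P$.
\end{proof}

\begin{Lemma}
\label{lm:sufficient}
Condition \emph{(O)} implies local $\gJ$-finiteness, and condition \emph{(R)} implies local $\gR$-finiteness.
\end{Lemma}

\begin{proof}
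Let $S\in\V$ be finitely generated.

Under (O), $S$ has a completely regular ideal $K$ with finite complement, and $K$ is finitely generated by Lemma~\ref{lm:jura}. By Clifford's theorem \cite[Theorem~4.1.3]{How95}, $K/\gJ$ is a semilattice. It is finitely generated and hence finite. So $K$ meets only finitely many $\gJ$-classes of $S$, and $S$ is $\gJ$-finite.

Now assume (R). In any member of $\V$, with $P$ as in (R), an element $sp$ with $p\in P$ generates a finite subsemigroup, because $(sp)^{m+1}=s(ps)^mp$ and $ps\in P$. It follows that $\V$ is periodic.

In our finitely generated $S$, the ideal $SP$ has finite complement. By Lemma~\ref{lm:jura} it is generated as a semigroup by elements $s_1p_1,\dots,s_np_n$, where $s_i\in S$ and $p_i\in P$. Let $T$ be the subsemigroup of $P$ generated by all $p_i$ and all $p_is_j$. Then $SP\subseteq s_1T\cup\dots\cup s_nT$. A subsemigroup of a periodic completely regular semigroup is completely regular, so $T$ is $\gR$-finite by Proposition~\ref{prop:cr}. Elements that are $\gR$-related in $T$ are $\gR$-related in $S$, and $\gR$ is a left congruence. Hence each $s_iT$ meets only finitely many $\gR$-classes of $S$, and $S$ is $\gR$-finite.
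\end{proof}

\subsection{Characterization}

\begin{Theorem}
\label{thm:main}
Let $\V$ be an arbitrary semigroup variety.

\emph{(r)} $\V$ is locally $\gR$-finite if and only if it is locally finite or satisfies \emph{(R)}.

\emph{($\ell$)} $\V$ is locally $\gL$-finite if and only if it is locally finite or satisfies \emph{(L)}.

\emph{(h)} $\V$ is locally $\gH$-finite if and only if either it is locally finite, or it satisfies \emph{(O)} and contains neither $L(G)$ nor $R(G)$ for any Novikov--Adian group $G$.

\emph{(j)} $\V$ is locally $\gJ$-finite \textup(equivalently, locally $\gD$-finite\textup) if and only if it is locally finite or satisfies one of \emph{(O)}, \emph{(R)}, \emph{(L)}.
\end{Theorem}

\begin{proof}
\emph{Necessity.} Let $\V$ be locally $\K$-finite for some $\K$, but not locally finite. By Lemma~\ref{lm:basic}, $\V$ is locally $\gJ$-finite and its nilsemigroups are locally finite. By Proposition~\ref{prop:hasnag} it contains a Novikov--Adian group, and by Proposition~\ref{prop:n21} it does not contain $N_2^1$.

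If $\V$ is locally $\gR$-finite, then $N_2^\ell\notin\V$ by Proposition~\ref{prop:known}(i). Also $L(G)\notin\V$ for every Novikov--Adian group $G$, since $L(G)$ is finitely generated and not $\gR$-finite. Lemma~\ref{lm:necessary}(ii) gives (R). The case of $\gL$ is dual.

If $\V$ is locally $\gH$-finite, then both sets of exclusions hold, and Lemma~\ref{lm:necessary}(i) gives (O).

For (j) there are three cases. If $\V$ contains neither $N_2^\ell$ nor $N_2^r$, then (O) holds by Lemma~\ref{lm:necessary}(i). If $N_2^r\in\V$, then (R) holds by Proposition~\ref{prop:known}(ii) and Lemma~\ref{lm:necessary}(ii). Dually, if $N_2^\ell\in\V$, then (L) holds.

\smallskip

\emph{Sufficiency.} A locally finite variety is locally $\K$-finite for every $\K$. The remaining implications in (r), ($\ell$) and (j) follow from Lemma~\ref{lm:sufficient}, its dual and Lemma~\ref{lm:basic}. For (h), note that a completely regular ideal $P$ of $S$ satisfies $SP=P=PS$. So (O), together with the exclusion of all $L(G)$ and $R(G)$, implies both (R) and (L). Then $\V$ is locally $\gH$-finite by Lemmas~\ref{lm:sufficient} and~\ref{lm:basic}.
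\end{proof}

\section{Concluding remarks}
\label{sec:final}

\subsection{A single list of forbidden objects}

The additional alternative in \cite[Theorem~5.2]{VSS} was introduced to cover locally $\gJ$-finite varieties that contain $N_2^1$ and are not locally finite. By Propositions~\ref{prop:hasnag} and~\ref{prop:n21}, there are no such varieties. As a result, the four alternative lists given for $\gJ$ in \cite[Table~1]{VSS} can be replaced by one.

\begin{Corollary}
A variety containing a Novikov--Adian group is locally $\gJ$-finite if and only if it contains no infinite finitely generated nilsemigroup and none of the semigroups
\[
N_2^1,\qquad N_2^\ell\times N_2^r,\qquad N_2^r\times L(G),\qquad N_2^\ell\times R(G),
\]
where $G$ runs over the Novikov--Adian groups.
\end{Corollary}

\begin{proof}
A variety contains a direct product of two semigroups exactly when it contains both factors. So necessity follows from Lemma~\ref{lm:basic} and Propositions~\ref{prop:n21} and~\ref{prop:known}(ii). Conversely, Lemma~\ref{lm:necessary} and its dual give (R) if the variety contains $N_2^r$, (L) if it contains $N_2^\ell$, and (O) if it contains neither. Now apply Theorem~\ref{thm:main}(j).
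\end{proof}

\subsection{Sharpness of the example}

The identity $x^2=x^3$ in Theorem~\ref{thm:counter} is the best possible among identities $x^m=x^{m+r}$ with $m,r\ge1$. Indeed, $r=1$ is minimal, and a variety satisfying $x=x^{1+r}$ satisfies (O). Such a variety is locally finite as soon as its groups are, by Lemma~\ref{lm:sufficient} and Proposition~\ref{prop:hasnag}; this fact goes back to \cite{GrRe52}.

Proposition~\ref{prop:sapir} shows that $\var M$ has infinite axiomatic rank. More precisely, for every $n\ge1$, the identities of $M$ in at most $n$ letters hold in some infinite finitely generated nilsemigroup, although no such nilsemigroup satisfies all identities of $M$.

\subsection{Open questions}

The idempotents of $M$ do not commute, since $M$ maps onto a free band monoid. Does Sapir's criterion hold, with no assumption on the rank, for periodic varieties with commuting idempotents?

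Volkov, Silva and Soares \cite[Subsection~6.4]{VSS} also ask which varieties have only finitely many regular $\K$-classes in each finitely generated member. Theorem~\ref{thm:criterion} answers this for periodic varieties whose groups and nilsemigroups are locally finite: there the property is equivalent to local finiteness, and it can fail. We leave the general question open.

\end{document}
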